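\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\N}{\mathbb N}

\begin{document}
\title{A Short Proof of the Character Theorem for Independent Stanley Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Stanley sequence is the greedy extension of a finite set without 3-term arithmetic progressions. The independent Stanley sequences are self-similar, and each has an integer invariant called its character. Moy, Sawhney, and Stoner proved that all nonnegative integers other than $1,3,5,9,11,15$ are characters, as Rolnick had conjectured. We give a short, self-contained proof. The even characters come from a single induction with two cases. The odd characters then follow from a product, a dilation lemma, and eight small sets that can be checked by hand.
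\end{abstract}
\maketitle

\section{Introduction}\label{sect:intro}
Write $\N_0=\{0,1,2,\dots\}$, and call a set of integers \emph{$3$-free} if no three distinct members of it form an arithmetic progression. Odlyzko and Stanley \cite{OS78} studied the $3$-free sequences built by the greedy algorithm, and Erd\H{o}s et al.\ \cite{ELRSS99} extended the construction to arbitrary starting sets.

\begin{defn}
Let $A\subset\N_0$ be finite, nonempty, and $3$-free. The \emph{Stanley sequence} $S(A)=(a_0,a_1,\dots)$ begins with the elements of $A$ in increasing order. Each later term is the least integer that exceeds the preceding term and keeps the sequence $3$-free.
\end{defn}

Some Stanley sequences look chaotic, while others consist of translates of one finite block. Rolnick \cite{R17} singled out the following class of sequences of the second kind.

\begin{defn}\label{def:independent}
A Stanley sequence $(a_n)$ is \emph{independent} with \emph{character} $\lambda$ if, for all large $k$,
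\[
a_{2^k+i}=a_{2^k}+a_i\quad(0\le i<2^k)
\qquad\text{and}\qquad
a_{2^k}=2a_{2^k-1}-\lambda+1 .
\]
\end{defn}

On the basis of a computer search, Rolnick conjectured that the set of characters is $\N_0\setminus\{1,3,5,9,11,15\}$ \cite[Conjecture 2.15]{R17}. Moy \cite{M17} ruled out the six listed values, and Sawhney \cite{S17} realized every even $\lambda\ge0$ with $\lambda\not\equiv244\pmod{486}$. Moy, Sawhney, and Stoner then settled the conjecture.

\begin{thm}[\cite{MSS}]\label{thm:main}
For each $\lambda\in\N_0\setminus\{1,3,5,9,11,15\}$, some independent Stanley sequence has character $\lambda$.
\end{thm}

Their proof is the only earlier one that we know of. For even $\lambda$ it runs two parallel inductions, each with several cases and lists of exceptional progressions. For odd $\lambda$ it uses four further infinite families of sets, a table of $54$ sets, and Rolnick's computations for $\lambda\le73$.

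We keep their framework and simplify both halves. In Section~\ref{sect:even}, a new induction hypothesis (Lemma~\ref{lemma:common}) reduces the two inductions to one, with no exceptions in the inductive step. In Section~\ref{sect:odd}, a single product gives all odd characters except those for which $\lambda-1$ lies in one of seven geometric progressions of ratio $3$. These are handled by a second new observation (Lemma~\ref{lemma:wide}): dilating a set by $\alpha$ and then narrowing a wide gap multiplies $\lambda-1$ by exactly $\alpha$. Eight explicit sets then do the work of both earlier tables. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sect:odd} and assumes no result from the literature.

The framework is that of near-modular sets. These were introduced by Sawhney \cite{S17}, following the modular sets of Moy and Rolnick \cite{MR16}.

\begin{defn}
Let $N\ge1$. A pair $(x,y)$ \emph{covers} $z$ modulo $N$ if $x\le y$ and $2y-x\equiv z\pmod N$. A set covers $z$ if a pair of its elements, possibly equal, does so. A set is \emph{$3$-free modulo $N$} if $x+z\equiv2y\pmod N$ holds for elements $x,y,z$ of it only when $x=y=z$.

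A finite set $L\subset\N_0$ containing $0$ is \emph{near-modular modulo $N$} if it is $3$-free modulo $N$ and covers every integer modulo $N$. We define its \emph{excess} to be
\[
\mu(L)=2\max L-N .
\]
An integer is \emph{attainable} if it is the excess of a near-modular set whose cardinality is a power of $2$.
\end{defn}

For instance, $\{0,a\}$ is near-modular modulo $3$ for each positive $a$ not divisible by $3$. We write $X+Y=\{x+y: x\in X,\ y\in Y\}$ and $cX=\{cx:x\in X\}$. The following product comes from \cite{R17,MR16} and was applied to near-modular sets in \cite{MSS}.

\begin{lemma}\label{lemma:product}
Let $A$ and $B$ be near-modular modulo $N$ and $M$ respectively. Then $A\otimes B:=A+NB$ is near-modular modulo $MN$, has $|A||B|$ elements, and has excess $\mu(A)+N(\mu(B)+1)$.
\end{lemma}

\begin{proof}
Suppose that $(a_1+Nb_1)+(a_3+Nb_3)\equiv2(a_2+Nb_2)\pmod{MN}$ with $a_i\in A$ and $b_i\in B$. Reduction modulo $N$ gives $a_1=a_2=a_3$. Then $b_1+b_3\equiv2b_2\pmod M$, so $b_1=b_2=b_3$. This proves $3$-freeness, and the case $(a_2,b_2)=(a_3,b_3)$ shows that the sums $a+Nb$ are distinct.

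Any integer $z$ can be written as $2a'-a+Nw$ with $a\le a'$ in $A$. If a pair $(b,b')$ from $B$ covers $w$ modulo $M$, then $(a+Nb,a'+Nb')$ covers $z$ modulo $MN$. The formula for the excess follows from $\max(A\otimes B)=\max A+N\max B$.
\end{proof}

\section{Even Characters}\label{sect:even}
We begin by reducing Theorem~\ref{thm:main} to a statement about finite sets. This reduction is taken from \cite{MSS}, where it is deduced from \cite[Theorem 2.4]{MR16}.

\begin{lemma}\label{lemma:realize}
If $\mu$ is attainable, then some independent Stanley sequence has character $\mu+1$.
\end{lemma}

\begin{proof}
Let $L$ be near-modular modulo $N$, with $|L|=2^r$, $\max L=t$, and $2t-N=\mu$. Let $T$ be the set of nonnegative integers whose ternary digits are all $0$ or $1$. It is $3$-free, because an equation $x+z=2y$ in $T$ involves no carries. Also, each $w\ge0$ equals $2y-x$ for some $x\le y$ in $T$: where $w$ has the digit $0$, $1$, or $2$, give $(x,y)$ the digits $(0,0)$, $(1,1)$, or $(0,1)$ respectively.

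Put $S=L+NT$. As in Lemma~\ref{lemma:product}, the set $S$ is $3$-free and the sums defining it are distinct. If $z\ge2t$, then $z=2a'-a+Nw$ with $a\le a'$ in $L$, and necessarily $w\ge0$. Hence $z=2y-x$ for some $x\le y$ in $S$, and $x<y<z$ if $z\notin S$. Choose $s\in S$ with $s\ge2t$. Started from $S\cap[0,s]$, the greedy algorithm accepts exactly the later elements of $S$. Thus $S=(a_n)$ is a Stanley sequence.

The set $L_j=L+N(T\cap[0,3^j))$ has $2^{k}$ elements, where $k=r+j$. Its maximum is $t+N(3^j-1)/2$, which is less than $3^jN$ for all large $j$. For such $j$, the identity $S=L_j+3^jNT$ shows that the first $2^k$ terms of $S$ form $L_j$ and the next $2^k$ form $L_j+3^jN$. Therefore $a_{2^k}=3^jN$ and $a_{2^k+i}=a_{2^k}+a_i$ for $0\le i<2^k$. Moreover $2a_{2^k-1}-a_{2^k}=2t-N=\mu$, so the character is $\mu+1$.
\end{proof}

Near-modularity depends only on the residues of the elements and on their order. The next lemma records this. It includes dilation by a unit \cite{MR16} and adding a multiple of $N$ to the largest element \cite{S17}.

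\begin{lemma}\label{lemma:lift}
Let $L$ be near-modular modulo $N$ and let $\gcd(\alpha,N)=1$. If $f\colon L\to\N_0$ is strictly increasing, $f(0)=0$, and $f(x)\equiv\alpha x\pmod N$ for all $x\in L$, then $f(L)$ is near-modular modulo $N$.
\end{lemma}

\begin{proof}
Multiplication by $\alpha$ is invertible modulo $N$, so $f(L)$ is $3$-free modulo $N$. If $(x,y)$ covers $z$, then $(f(x),f(y))$ covers $\alpha z$, and $\alpha z$ runs through all residues.
\end{proof}

\begin{lemma}\label{lemma:even}
Let $A$ be near-modular modulo $3^{k+1}$ with $\max A=2\cdot3^k$. For each positive $u$ coprime to $6$, there is a near-modular set modulo $3^{k+1}$ with $|A|$ elements and excess $3^ku$.
\end{lemma}

\begin{proof}
Write $u=4\alpha-3+6j$ with $\alpha\in\{1,2\}$ and $j\ge0$. Multiply $A$ by $\alpha$ and add $3^{k+1}j$ to the largest element. By Lemma~\ref{lemma:lift} the result is near-modular, and its excess is $3^k(4\alpha+6j-3)$.
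\end{proof}

To supply such sets, let $b_k=2$ for even $k$ and $b_k=1$ for odd $k$. Starting from $A_0=\{0,2\}$ and $B_0=\{0,1\}$, define
\[
A_{k+1}=3A_k\cup(3B_k+b_k),\qquad B_{k+1}=3B_k\cup(3B_k+b_k).
\]
Since $B_{k+1}=\{0,b_k\}\otimes B_k$, each $B_k$ is near-modular modulo $3^{k+1}$. The intersections $C_k=A_k\cap B_k$ satisfy
\[
C_{k+1}=3C_k\cup(3B_k+b_k).
\]

\begin{thm}\label{thm:A}
For every $k\ge0$, the set $A_k$ is near-modular modulo $3^{k+1}$, has $2^{k+1}$ elements, and has maximum $2\cdot3^k$.
\end{thm}

\begin{remark}
The sets $A_{2n}$ and $A_{2n-1}$ are those called $\mathcal A_n$ and $\mathcal B_n$ in \cite{MSS}, and Lemma~\ref{lemma:even} and Theorem~\ref{thm:A} are due to that paper. What is new here is the proof of the theorem, in which the main induction is carried out on $C_k$.
\end{remark}

\begin{lemma}\label{lemma:common}
For $k\ge2$, the set $C_k$ covers, modulo $3^{k+1}$, every integer not divisible by $3$.
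\end{lemma}

\begin{proof}
Because $B_k$ is near-modular, the subset $3B_k+b_k$ of $C_{k+1}$ covers every $z\equiv b_k\pmod3$ modulo $3^{k+2}$. So for $C_{k+1}$ we need only consider $z\equiv2b_k\pmod 3$.

In the base case $C_2=\{0,1,6,7,10,15,16\}$, these are the residues $2,5,8,\dots,26$ modulo $27$. They are covered, in that order, by
\[
(0,1),\ (0,16),\ (6,7),\ (1,6),\ (0,7),\ (15,16),\ (0,10),\ (7,15),\ (6,16).
\]

Now assume the lemma for some $k\ge2$. Put $b=b_k$ and $z=3w+2b$, and note that $C_{k+1}$ contains both $3C_k$ and $3C_k+b$.
\begin{itemize}
\item If $3\nmid w$, choose a pair $(x,y)$ from $C_k$ covering $w$ modulo $3^{k+1}$. Then $(3x,3y+b)$ covers $3w+2b=z$ modulo $3^{k+2}$.
\item If $3\mid w$, choose a pair $(x,y)$ from $C_k$ covering $w+b$ modulo $3^{k+1}$. Modulo $3$, each element of $C_k$ is congruent to $0$ or $b_{k-1}$, and hence not to $w+b$. So $x<y$, and $(3x+b,3y)$ covers $3(w+b)-b=z$ modulo $3^{k+2}$.\qedhere
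\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The recursion gives $|A_k|=|B_k|=2^{k+1}$ and $\max B_k<\max A_k=2\cdot3^k$. The set $A_0$ is near-modular modulo $3$. Suppose that $A_k$ is near-modular modulo $3^{k+1}$.

Let $x,y,z\in A_{k+1}$ satisfy $x+z\equiv2y\pmod{3^{k+2}}$. Since $\{0,b_k\}$ is $3$-free modulo $3$, all three lie in $3A_k$ or all three lie in $3B_k+b_k$. Both sets are $3$-free modulo $3^{k+2}$, so $x=y=z$.

The subset $3A_k$ of $A_{k+1}$ covers the multiples of $3$ modulo $3^{k+2}$. If $k\ge1$, the subset $C_{k+1}$ covers all other integers by Lemma~\ref{lemma:common}. If $k=0$, then $A_1=\{0,2,5,6\}$ contains $2$ and $5$, and the pairs $(0,5)$, $(0,2)$, $(5,6)$, $(2,5)$ cover $1,4,7,8$ modulo $9$.
\end{proof}

\section{Odd Characters}\label{sect:odd}
Odd characters correspond to even excesses, which we write as $3^kv$ with $3\nmid v$. One product deals with all $v\ge22$, and a dilation deals with the seven smaller values of $v$. Call a near-modular set modulo $N$ \emph{wide} if two of its consecutive elements differ by at least $N/2$.

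\begin{lemma}\label{lemma:seeds}
The set $\{0,1,7,8\}$ is a wide near-modular set modulo $10$ with excess $6$. Each of $24,30,36,48,60$ is the excess of a wide near-modular set with eight elements and modulus coprime to $3$. The integers $12$ and $16$ are attainable.
\end{lemma}

\begin{proof}
The eight sets are listed and verified in the appendix.
\end{proof}

Products with $\{0,1,7,8\}$ are used in \cite{MSS} for certain $\lambda\equiv1\pmod{30}$. In fact they give most odd characters.

\begin{lemma}\label{lemma:large}
If $k\ge0$ and $v\ge22$ is even and not divisible by $3$, then $3^kv$ is attainable.
\end{lemma}

\begin{proof}
The integer $u=v-21$ is positive and coprime to $6$. Theorem~\ref{thm:A} and Lemma~\ref{lemma:even} provide a near-modular set $A$ modulo $3^{k+1}$ with $2^{k+1}$ elements and excess $3^ku$. By Lemma~\ref{lemma:product}, the set $A\otimes\{0,1,7,8\}$ has $2^{k+3}$ elements and excess $3^ku+7\cdot3^{k+1}=3^kv$.
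\end{proof}

\begin{lemma}\label{lemma:wide}
Let $L$ be a wide near-modular set modulo $N$, and let $\alpha$ be a positive odd integer coprime to $N$. Then there is a near-modular set modulo $N$ with $|L|$ elements and excess $\alpha\mu(L)$.
\end{lemma}

\begin{proof}
Let $p<q$ be consecutive elements of $L$ with $q-p\ge N/2$. For $x\in L$, put
\[
f(x)=\begin{cases}
\alpha x & \text{if } x\le p,\\[2pt]
\alpha x-\frac{\alpha-1}{2}N & \text{if } x\ge q.
\end{cases}
\]
Since $\alpha$ is odd, $f(x)\equiv\alpha x\pmod N$. Since $f(q)-f(p)\ge\frac{\alpha}{2}N-\frac{\alpha-1}{2}N>0$, the map $f$ is strictly increasing. By Lemma~\ref{lemma:lift}, the set $f(L)$ is near-modular. Its excess is
\[
2\alpha\max L-(\alpha-1)N-N=\alpha\mu(L).\qedhere
\]
\end{proof}

For example, $\alpha=3$ and $\alpha=7$ turn $\{0,1,7,8\}$ into $\{0,3,11,14\}$ and $\{0,7,19,26\}$, whose excesses are $18$ and $42$. We can now assemble the proof.

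\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lemma:realize}, it is enough to show that $\mu=\lambda-1$ is attainable. The set $\{0,1\}$ modulo $3$ has excess $-1$, and every positive odd $\mu$ is attainable by Theorem~\ref{thm:A} and Lemma~\ref{lemma:even}.

So let $\mu$ be positive and even, with $\mu\notin\{2,4,8,10,14\}$, and write $\mu=3^kv$ with $3\nmid v$. By Lemma~\ref{lemma:large} we may assume that $v\in\{2,4,8,10,14,16,20\}$. The values $12$ and $16$ appear in Lemma~\ref{lemma:seeds}, and $20$ is the excess of $\{0,1\}\otimes\{0,1,7,8\}$. In all remaining cases $k\ge1$, and $k\ge2$ if $v=4$. We apply Lemma~\ref{lemma:wide} to one of the wide sets of Lemma~\ref{lemma:seeds}.
\begin{itemize}
\item If $v\in\{2,8,10,16,20\}$, take the set of excess $3v$ and $\alpha=3^{k-1}$.
\item If $v=4$, take the set of excess $36$ and $\alpha=3^{k-2}$.
\item If $v=14$, take the set of excess $6$, whose modulus is $10$, and $\alpha=7\cdot3^{k-1}$.
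\end{itemize}
In each case $\alpha$ is odd and coprime to the modulus, and we obtain a near-modular set with four or eight elements and excess $\mu$.
\end{proof}

\section{Conclusions}\label{sect:conclusion}
Together with Moy's exclusion of the six remaining values \cite{M17}, which we have neither used nor reproved, Theorem~\ref{thm:main} determines the set of characters. The proof also shows where the exceptions lie. Apart from $\mu=0$, they are the first terms $2,4,8,10,14$ of five of the seven progressions $(3^kv)_{k\ge0}$ missed by Lemma~\ref{lemma:large}. It would be interesting to have a direct construction passing from any attainable $\mu>0$ to $3\mu$, with no condition on gaps or on the modulus. Such a construction would make Theorem~\ref{thm:A} unnecessary.

\section{Acknowledgements}
No novelty is claimed for the individual sets in the appendix, whose characters all lie within the range of Rolnick's computations \cite{R17}. The set $\{0,1,7,8\}$ is his example, and we believe that the sets of excess $12$ and $16$ go back to his table as well. The four sets modulo $28$ can be obtained from the sets modulo $28$ with maxima $57$, $59$, and $71$ in the appendix of \cite{MSS} by moving elements within their residue classes. Sliding the upper part of a set across a gap, as in Lemma~\ref{lemma:wide}, has a precedent in the work of Rolnick and Venkataramana \cite[Proposition 3.3]{RV15}, where it serves to vary the modulus.

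\section*{Appendix}
Here we verify Lemma~\ref{lemma:seeds}. Put $D=\{0,1\}\otimes\{0,1\}=\{0,1,3,4\}$, and for $a\in\{1,2,4\}$ put
\[
D_a=\{0,a\}\otimes D=\{0,a\}+\{0,3,9,12\}.
\]
In the following table, bold entries are consecutive elements that differ by at least $N/2$.

\begin{center}
\begin{tabular}{|c|c|l|l|}
\hline
Excess & $N$ & Set $L$ & $L$ modulo $N$\\ \hline
$6$  & $10$ & $0,\mathbf{1},\mathbf{7},8$ & $D-3$\\
$12$ & $32$ & $0,2,7,9,13,15,20,22$ & $15D_2+2$\\
$16$ & $28$ & $0,4,5,9,15,17,20,22$ & $5D_1$\\
$24$ & $32$ & $0,2,3,\mathbf{5},\mathbf{23},25,26,28$ & $D_2-9$\\
$30$ & $34$ & $0,3,4,\mathbf{7},\mathbf{25},28,29,32$ & $D_4-9$\\
$36$ & $28$ & $0,1,9,10,12,\mathbf{13},\mathbf{31},32$ & $D_1$\\
$48$ & $28$ & $0,1,9,12,\mathbf{13},\mathbf{31},32,38$ & $D_1$\\
$60$ & $28$ & $0,5,11,13,18,24,\mathbf{29},\mathbf{44}$ & $5D_1-4$\\ \hline
\end{tabular}
\end{center}

\medskip
\noindent\emph{The sets are $3$-free modulo $N$.} By Lemma~\ref{lemma:product}, the sets $D$ and $D_a$ are $3$-free. The one used in a given row lies in $[0,N/2)$, where $x+z\equiv2y\pmod N$ forces $x+z=2y$. So it is $3$-free modulo $N$. The last column exhibits $L$ as its image under an invertible affine map modulo $N$, so $L$ is $3$-free modulo $N$ as well.

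\medskip
\noindent\emph{The sets cover every residue.} The pairs $(x,x)$ cover the residues of $L$ itself. Below are the residues of $2y-x$ for all $x<y$ in $L$, with one group for each $y$, and with both $y$ and $x$ taken in increasing order. Each row contains every residue not represented in $L$.

\begin{center}
\small
\begin{tabular}{|c|l|}
\hline
Excess & Residues of $2y-x$ modulo $N$\\ \hline
6  & 2; 4,3; 6,5,9\\
12 & 4; 14,12; 18,16,11; 26,24,19,17; 30,28,23,21,17; 8,6,1,31,27,25; 12,10,5,3,31,29,24\\
16 & 8; 10,6; 18,14,13; 2,26,25,21; 6,2,1,25,19; 12,8,7,3,25,23; 16,12,11,7,1,27,24\\
24 & 4; 6,4; 10,8,7; 14,12,11,9; 18,16,15,13,27; 20,18,17,15,29,27; 24,22,21,19,1,31,30\\
30 & 6; 8,5; 14,11,10; 16,13,12,9; 22,19,18,15,31; 24,21,20,17,33,30; 30,27,26,23,5,2,1\\
36 & 2; 18,17; 20,19,11; 24,23,15,14; 26,25,17,16,14; 6,5,25,24,22,21; 8,7,27,26,24,23,5\\
48 & 2; 18,17; 24,23,15; 26,25,17,14; 6,5,25,22,21; 8,7,27,24,23,5; 20,19,11,8,7,17,16\\
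60 & 10; 22,17; 26,21,15; 8,3,25,23; 20,15,9,7,2; 2,25,19,17,12,6; 4,27,21,19,14,8,3\\ \hline
\end{tabular}
\end{center}

\end{document}
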